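# Two thresholds for the concentration of Young diagrams in tensor representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A state on $H^{\otimes q}$ defines a positive definite function on the symmetric group, in general not central, and hence a random Young diagram. We prove an invariance principle for this diagram, uniformly in $H$ and without any growth condition. If each tensor factor is correlated with only $o(\sqrt q)$ others, the shape depends only on the mean one-site marginal, and compactly supported limit shapes are freely infinitely divisible. For products of blocks of size $o(q)$ the diagram still concentrates. Both thresholds are sharp.

## Introduction

Building on [B1], Biane [B2] proved that approximate factorization of a central positive definite function on $S_q$, together with a growth condition, forces the associated Young diagram to concentrate. For suitably scaled tensor states $T^{\otimes q}$ he found limit shapes whose transition measures are freely infinitely divisible. Fluctuations were determined by Śniady [S] and Méliot [M], and for whole tableaux by Raposo [R]. For fixed $T$ the rows of the diagram estimate the spectrum of $T$ [KW].

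All these works concern central functions, and the tensor states which occur in them have independent and identical factors. They leave open how much of this structure is responsible for concentration, and how much for free infinite divisibility. We answer both questions for states with no symmetry.

Suppose that each factor is independent of all but $b$ factors, and let $T$ be the average of the one-site marginals. We show that the mean distribution of boxes is within transportation distance $b+1$ of the one given by $T^{\otimes q}$. This bound holds for every $q$ and every $H$, and for large $b$ it is optimal up to a factor 2. It implies that the two diagrams have the same shape when $b=o(\sqrt q)$. When $b$ is of order $\sqrt q$, every shape occurs. For products of blocks, concentration persists as long as the blocks have size $o(q)$.

The proof is an interpolation in the manner of Lindeberg (compare [C]), and it rests on two observations. Young's orthogonal form computes exactly the second differences of a sum over boxes. Moreover the squared $L^2$ distance to a fixed profile is such a sum. We also use the martingale proof of the Efron–Stein inequality [ES]. A version of that inequality for non-identical product states appears in [DFMO], which tests hypotheses about their average.

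Our results concern the law of large numbers only, not fluctuations. They are stated in Section 1 and proved in Section 2. Section 3 determines the limit shapes and proves sharpness. Section 4 gives a partial result for another family of non-central functions, the diagonal coefficients of Young's orthogonal form.

## 1. Notations and statement of the main results

### 1.1 Young diagrams

The content of a box $(i,j)$, where $i,j\ge1$, is $j-i$. Let $n_\lambda(c)$ be the number of boxes of content $c$ in a diagram $\lambda$. The profile of $\lambda$ is the 1-Lipschitz function which interpolates linearly the values
$$\omega_\lambda(c)=|c|+2n_\lambda(c),\qquad c\in\mathbb Z .$$
If $\lambda$ has $q$ boxes, then $n_\lambda(c)\le\sqrt q$, and we put $\hat\omega_\lambda(u)=q^{-1/2}\omega_\lambda(q^{1/2}u)$.

Let $\omega\ge|u|$ be 1-Lipschitz and equal to $|u|$ outside a compact set. We call $\omega$ a compactly supported shape. Its transition measure is the probability measure with Cauchy transform
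$$G(z)=\frac1z\exp\int\frac{\omega(u)-|u|}{2(u-z)^2}\,du. \tag{1.1}$$
We write $R_n$ for the free cumulants of this measure; see [B2].

With a real function $\phi$ on boxes we associate the function on diagrams
$$\Phi(\lambda)=\sum_{x\in\lambda}\phi(x).$$
We call $\phi$ $L$-Lipschitz if its values at boxes sharing a side differ by at most $L$.

### 1.2 States

Let $H=H_0\oplus H_1$ be a finite dimensional graded Hilbert space. As in [B2], $S_q$ permutes the factors of $H^{\otimes q}$, with a sign whenever two odd vectors are exchanged. The factors are called sites. A state is a density matrix $\rho$ commuting with the total grading. The reader may take $H_1=0$.

The marginal $\rho_A$ on a set $A$ of sites is obtained by moving these sites to the front and tracing out the others. Tensor products of states are compatible with the signed permutations, since states are even operators.

The function $\sigma\mapsto\operatorname{Tr}(\rho\sigma)$ is positive definite. It defines the probability measure
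$$\Pi_\rho(\lambda)=\operatorname{Tr}(\rho P_\lambda),$$
where $P_\lambda$ is the isotypic projection. We denote expectation for $\Pi_\rho$ by $E_\rho$. The *mean marginal* of $\rho$ is
$$T=\frac1q\sum_{i=1}^q\rho_i .$$
We write $E_T$ for the expectation associated with $T^{\otimes q}$.

### 1.3 Approximate factorization of states

**Definition.** A state $\rho$ belongs to $\mathcal F_{b,\eta}$ if there are sets of sites $B_i\ni i$ such that
$$\frac1q\sum_i|B_i|\le b,\qquad \frac1q\sum_i\big\|\rho_{\{i\}\cup B_i^c}-\rho_i\otimes\rho_{B_i^c}\big\|_1\le\eta .$$

Only one site at a time is required to decouple. A product of arbitrary states on blocks of at most $b$ sites belongs to $\mathcal F_{b,0}$.

**Theorem 1.** *Let $\rho\in\mathcal F_{b,\eta}$ have mean marginal $T$. Let $\phi$ be $L$-Lipschitz, with $|\phi(i,j)|\le M$ whenever $ij\le q$. Then*
$$|E_\rho\Phi-E_T\Phi|\le q\big((b+1)L+\eta M\big).$$

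**Theorem 2.** *Let $\rho\in\mathcal F_{b,\eta}$ have mean marginal $T$, and put $\bar n(c)=E_Tn_\lambda(c)$. Then*
$$E_\rho\sum_{c\in\mathbb Z}\big(n_\lambda(c)-\bar n(c)\big)^2\le(2b+3)q+2\eta q^{3/2},$$
$$E_\rho\|\hat\omega_\lambda-E_T\hat\omega_\lambda\|_\infty^3\le24\Big(\frac{2b+3}{\sqrt q}+2\eta\Big).$$

**Theorem 3.** *Let $\rho$ be a product of states on blocks of at most $b$ sites. Then*
$$\sum_{c\in\mathbb Z}\operatorname{Var}_\rho n_\lambda(c)\le q\sqrt b,\qquad E_\rho\|\hat\omega_\lambda-E_\rho\hat\omega_\lambda\|_\infty^3\le24\sqrt{b/q}.$$

## 2. Proof of Theorems 1, 2 and 3

For a finite set $A$, let $\Phi_A$ be the central element of $\mathbb C[S_A]$ which acts by $\Phi(\lambda)$ in the irreducible representation $[\lambda]$. For $a\notin A$ put
$$D_a(A)=\Phi_{A\cup a}-\Phi_A .$$
The two terms commute. By the branching rule, the eigenvalues of $D_a(A)$ are values of $\phi$ at boxes of diagrams of size $|A|+1$.

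**Lemma 2.1.** *If $\phi$ is $L$-Lipschitz and $a\notin A\cup A'$, then in every unitary representation*
$$\|D_a(A)-D_a(A')\|\le L\,|A\triangle A'| .$$

*Proof.* It suffices to treat $A'=A\cup a'$, that is, to bound
$$W=\Phi_{A\cup\{a,a'\}}-\Phi_{A\cup a}-\Phi_{A\cup a'}+\Phi_A .$$
This element commutes with $S_A$. Consider its action on the multiplicity space of a representation $[\mu]$ of $S_A$ in a representation $[\lambda]$ of $S_{A\cup\{a,a'\}}$. Let $x,y$ be the boxes of $\lambda/\mu$.

If they share a side, the multiplicity space is a line, and $W=\pm(\phi(y)-\phi(x))$ on it.

Otherwise the space has an orthonormal basis indexed by the two orders in which the boxes can be added. In this basis, with $Z=\operatorname{diag}(1,-1)$,
$$\Phi_{A\cup a}=\Phi(\mu)+\frac{\phi(x)+\phi(y)}2+\frac{\phi(x)-\phi(y)}2\,Z .$$
Let $d$ be the content of $y$ minus the content of $x$. Young's orthogonal form [OV] gives, for $s=(a\,a')$,
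$$s=\begin{pmatrix}1/d&\sqrt{1-d^{-2}}\\ \sqrt{1-d^{-2}}&-1/d\end{pmatrix},\qquad Z+sZs=\frac2d\,s .$$
Since $\Phi_{A\cup a'}=s\,\Phi_{A\cup a}\,s$, we obtain
$$W=\frac{\phi(y)-\phi(x)}{d}\,s .$$
Both boxes can be added to $\mu$, so one of them lies in an earlier row and a later column than the other. Their lattice distance is therefore $|d|$, and $\|W\|\le L$. ∎

**Proof of Theorem 1.** Adjoin sites $1',\dots,q'$ and use the state $\rho\otimes T^{\otimes q}$, whose expectation we write $\langle\cdot\rangle$. Let $A$ be a set of these $2q$ sites and $\tau$ a state on $H$. Denote by $m(A,\tau)$ the expectation of $D_0(A)$, where $0$ is a further site, in the state $\tau$ and independent of all the others. The function $m$ is affine in $\tau$, and Lemma 2.1 gives
$$|m(A,\tau)-m(A',\tau)|\le L\,|A\triangle A'| . \tag{2.1}$$

For $0\le t\le1$, form a random set $A$ by choosing, independently for each $i$, the site $i$ with probability $t$ and the site $i'$ otherwise. Let $u(t)=\mathbb E\langle\Phi_A\rangle$. Then $u(0)=E_T\Phi$ and $u(1)=E_\rho\Phi$. With $A_i=A\setminus\{i,i'\}$,
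$$u'(t)=\sum_i\mathbb E\big[\langle D_i(A_i)\rangle-\langle D_{i'}(A_i)\rangle\big].$$
The second term in the bracket equals $m(A_i,T)$.

For the first term, put $k_i=|A_i\cap B_i|$, and let $\eta_i$ be the $i$-th trace norm in the definition of $\mathcal F_{b,\eta}$. We make three replacements.

- Replacing $\langle D_i(A_i)\rangle$ by $\langle D_i(A_i\setminus B_i)\rangle$ costs at most $Lk_i$, by Lemma 2.1.
- Replacing this by $m(A_i\setminus B_i,\rho_i)$ costs at most $M\eta_i$. Indeed the operator has norm at most $M$, and partial traces decrease the trace norm.
- Replacing this by $m(A_i,\rho_i)$ costs at most $Lk_i$, by (2.1).

Finally replace $A_i$ by $A$ in both terms, at a cost of $2L$. We get
$$\Big|\langle D_i(A_i)\rangle-\langle D_{i'}(A_i)\rangle-\big(m(A,\rho_i)-m(A,T)\big)\Big|\le2L(k_i+1)+M\eta_i .$$
The set $A$ does not depend on $i$, so affinity gives
$$\sum_i\big(m(A,\rho_i)-m(A,T)\big)=0 .$$
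Since $\mathbb E k_i=t(|B_i|-1)$, it follows that
$$|u'(t)|\le q\big(2Lt(b-1)+2L+M\eta\big).$$
Integration over $[0,1]$ proves the theorem. ∎

The passage from quadratic to uniform estimates is the same in Theorems 2 and 3. The function $n_\lambda-En_\lambda$, for any expectation $E$, is half the difference of two 1-Lipschitz functions, hence 1-Lipschitz. If $\delta$ is its maximal modulus, the sum of its squares is at least $\sum_{j\ge0}(\delta-j)_+^2\ge\delta^3/3$. Therefore
$$\|\hat\omega_\lambda-E\hat\omega_\lambda\|_\infty^3\le24\,q^{-3/2}\sum_c\big(n_\lambda(c)-En_\lambda(c)\big)^2. \tag{2.2}$$

**Proof of Theorem 3.** We may assume that the blocks are consecutive intervals, of sizes $b_1,\dots,b_r$. Let $\mathcal E_k$ be the map on operators which takes the expectation over the blocks following the $k$-th. Since $\rho$ is a product, these maps form an increasing family of orthogonal projections for the seminorm $\|Y\|_\rho^2=\operatorname{Tr}(\rho Y^*Y)$. For selfadjoint $Y$ we thus have
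$$\operatorname{Var}_\rho Y=\sum_k\|(\mathcal E_k-\mathcal E_{k-1})Y\|_\rho^2 .$$

A permutation which fixes the $k$-th block pointwise is annihilated by $\mathcal E_k-\mathcal E_{k-1}$. Indeed it is a sum of operators $U\otimes\Delta^{p}\otimes V$, where $\Delta$ is the grading of that block and $V$ is an operator of parity $p$ on the later blocks. Terms with $V$ odd are killed by the expectation over the later blocks. The other terms act trivially on the $k$-th block.

Let $Y_c$ be the central element of $\mathbb C[S_q]$ with eigenvalues $n_\lambda(c)$. Let $Y_{c,k}$ be the same element for the complement of the $k$-th block. By the preceding paragraph,
$$\sum_c\operatorname{Var}_\rho Y_c\le\sum_k\Big\|\sum_c(Y_c-Y_{c,k})^2\Big\|.$$
The joint eigenvalues of the operators $Y_c-Y_{c,k}$ are the numbers of boxes on the diagonals of a skew diagram with $b_k$ boxes. A skew diagram with $l$ boxes on one diagonal contains an $l\times l$ square. These numbers are therefore at most $\sqrt{b_k}$, and their sum is $b_k$. The right hand side is at most $\sum_kb_k^{3/2}\le q\sqrt b$. The second assertion follows from (2.2). ∎

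**Proof of Theorem 2.** Put $\bar\omega=E_T\omega_\lambda$ and
$$\phi(i,j)=\min(i,j)-\tfrac12-\bar n(j-i)=\tfrac12\big(i+j-1-\bar\omega(j-i)\big).$$
The first expression shows that $|\phi(i,j)|\le\sqrt q$ for $ij\le q$. The second shows that $\phi$ is 1-Lipschitz.

On the boxes of content $c$ in $\lambda$, the quantity $\min(i,j)$ takes the values $1,\dots,n_\lambda(c)$. Hence
$$\sum_c\big(n_\lambda(c)-\bar n(c)\big)^2=2\Phi(\lambda)+\sum_c\bar n(c)^2 .$$
By Theorem 3 with $b=1$, the $E_T$-expectation of the left hand side is at most $q$. By Theorem 1, its $E_\rho$-expectation exceeds this by at most $2q(b+1+\eta\sqrt q)$. This is the first assertion, and (2.2) gives the second. ∎

## 3. Asymptotics of the tensor representation

### 3.1 The limit shapes

From now on $H$ and $\rho$ depend on $q$. Let $t_j$ be the eigenvalues of the mean marginal, and let $\varepsilon_j$ be $+1$ on $H_0$ and $-1$ on $H_1$. Define the probability measure
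$$\nu_q=\sum_jt_j\,\delta_{\varepsilon_j\sqrt q\,t_j}.$$

We use the following result of [B2, Section 3.2]. If the $\nu_q$ have a common compact support and converge to $\nu$, then under $T^{\otimes q}$ the profile $\hat\omega_\lambda$ converges uniformly, in probability, to the shape $\omega_\nu$ with cumulants
$$R_1=0,\qquad R_n=\int t^{n-2}\,\nu(dt)\quad(n\ge2). \tag{3.1}$$
The transition measure of $\omega_\nu$ is freely infinitely divisible. By rescaling, (3.1) defines such a shape for every compactly supported positive measure $\nu$ of mass at most one.

**Theorem 4.** *Let $\rho\in\mathcal F_{b,\eta}$ with $b=o(\sqrt q)$ and $\eta\to0$. Suppose that $\nu_q$ converges vaguely on $\mathbb R$ to $\nu$, as it always does along a subsequence. Then $\hat\omega_\lambda$ converges uniformly, in probability, to*
$$\omega_\nu=\lim_{C\to\infty}\omega_{\nu|_{[-C,C]}},$$
*where $C$ avoids the absolute values of the atoms of $\nu$. If this shape is compactly supported, its transition measure is freely infinitely divisible.*

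*Proof.* By Theorem 2 it is enough to treat $T^{\otimes q}$. Write $H=H'\oplus H''$, where $H''$ is spanned by the eigenvectors with $\sqrt q\,t_j>C$. Then $\dim H''\le\sqrt q/C$.

The state $T^{\otimes q}$ is a mixture, over a binomial random set $A$ of sites, of states which put the sites of $A$ in $H'$ and the others in $H''$. The isotypic projections of $S_A$ and $S_q$ commute, so we obtain a random pair of diagrams $\mu\subset\lambda$.

By Pieri's rules, $\lambda/\mu$ is a union of $\dim H''$ horizontal or vertical strips. A strip has at most one box of each content, so
$$\|\omega_\lambda-\omega_\mu\|_\infty\le2\sqrt q/C .$$

The ratio $|A|/q$ tends in probability to $\nu([-C,C])$. If this limit is positive, apply the result just quoted to the normalized restriction of $T$ to $H'$. It shows that the profile of $\mu$, rescaled by $q^{-1/2}$, tends to $\omega_{\nu|_{[-C,C]}}$. If the limit is zero, the same conclusion is immediate.

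Thus $\hat\omega_\lambda$ is asymptotically within $2/C$ of $\omega_{\nu|_{[-C,C]}}$. This proves both that these shapes converge uniformly as $C\to\infty$ and that $\hat\omega_\lambda$ tends to their limit.

By (1.1), uniform convergence of shapes implies pointwise convergence of their Cauchy transforms. The last assertion follows, since freely infinitely divisible laws form a weakly closed set [BV]. ∎

For example, let $H=\mathbb C^N$ with $\sqrt q/N\to c$. Every sequence of states as in Theorem 4 whose mean marginal is $I/N$ has Biane's Pastur–Marčenko shape $P_c$.

The theorem also turns the shape into a test of entanglement which does not depend on the dimension.

**Corollary.** *Let $\omega$ be a compactly supported shape whose transition measure is not freely infinitely divisible. There is $\delta>0$ with the following property. For every sequence of mixtures of products of states on blocks of size at most $b=o(\sqrt q)$,*
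$$\Pi_\rho\big(\|\hat\omega_\lambda-\omega\|_\infty\le\delta\big)\to0 .$$
*The partition into blocks may vary within the mixture.*

*Proof.* The closure argument above shows that $\omega$ is at a positive distance $2\delta$ from the set of all $\omega_\nu$. Suppose the conclusion fails. Since $\Pi_\rho$ is affine in $\rho$, it fails for a sequence of products. Passing to a subsequence along which $\nu_q$ converges contradicts Theorem 4. ∎

### 3.2 Sharpness

Let $\lambda$ have columns of lengths $l_1\ge l_2\ge\cdots$, and let $e_1,e_2,\dots$ be orthonormal even vectors. The vector
$$\bigotimes_j\,(e_1\wedge\cdots\wedge e_{l_j}) \tag{3.2}$$
is a highest weight vector of weight $\lambda$ for $GL(H)$. The corresponding state belongs to $\mathcal F_{l_1,0}$, and its measure is the Dirac mass at $\lambda$.

It follows that every compactly supported shape with $R_2=1$ is attained with $b=O(\sqrt q)$. For any fixed $\epsilon>0$, a rectangle is attained with $b\le\epsilon\sqrt q$. Its transition measure has two atoms, so that $R_4=R_3^2-1$. A freely infinitely divisible law of variance one satisfies $R_4\ge R_3^2$. Hence the condition $b=o(\sqrt q)$ in Theorem 4 cannot be weakened.

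The same vectors test the constant in Theorem 1. Take $H=\mathbb C^b$ and $q/b$ columns of length $b$, so that $T=I/b$. Let $\phi$ be the content. Then $\Phi$ is the sum of all transpositions, and
$$E_T\Phi-E_\rho\Phi=\frac{q(q-1)}{2b}-\frac q2\Big(\frac qb-b\Big)=\frac q2\Big(b-\frac1b\Big).$$
The upper bound of Theorem 1 is $q(b+1)$.

For Theorem 3, take one block of $\lfloor\epsilon q\rfloor$ sites, and put all other sites in the vector $e_1$. On the block use the equal mixture of $e_1\otimes\cdots\otimes e_1$ and of a product of orthogonal vectors. In the first case the diagram is a single row. In the second it contains a Plancherel diagram with $\lfloor\epsilon q\rfloor$ boxes. The rescaled profile does not concentrate.

### 3.3 Examples

Here $H_1=0$.

Apply to a product state a circuit of depth $D$, each layer of which consists of unitaries acting on disjoint pairs of sites. An output site depends on at most $2^D$ input sites, and it shares inputs with at most $4^D$ output sites. The state therefore belongs to $\mathcal F_{4^D,0}$. A compactly supported limit shape which is not freely infinitely divisible thus requires depth at least $\frac14\log_2q-O(1)$, whatever the dimension of $H$.

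Next let the sites lie in $\mathbb Z^d$, and let $\dim H=N$. Suppose that correlations decay exponentially:
$$|\operatorname{Tr}(\rho\,YY')-\operatorname{Tr}(\rho Y)\operatorname{Tr}(\rho Y')|\le q^{K}e^{-r/\xi}\,\|Y\|\,\|Y'\|$$
whenever $Y$ acts on one site and $Y'$ acts at distance more than $r$ from it. This holds for unique ground states of bounded finite range interactions with a uniform spectral gap [HK].

Take for $B_i$ the ball of radius $r$. Expansion in the $N^2$ matrix units at the site $i$ gives $\eta\le N^2q^Ke^{-r/\xi}$. Theorem 2 then applies with $\eta=1/q$ and $b=O(\log^d(Nq))$.

## 4. Vectors of Young's basis

A different argument gives concentration for some non-central functions with no independence at all. Let $e$ be the vector of Young's orthonormal basis attached to a standard tableau with $q$ boxes and at most $N$ rows and columns. For each set $A$ of labels, the function $\sigma\mapsto\langle e,\sigma e\rangle$ on $S_A$ defines a random diagram $\lambda_A$.

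Let $c_k$ be the content of the box labelled $k$. For $k\ge2$, let $g_k$ be the distance from $c_k$ to the nearest content of another box that could have been added at step $k$.

**Proposition 4.1.** *If $|\phi|\le1$, then for every set $A$ of labels*
$$\operatorname{Var}\Phi(\lambda_A)\le4N^2\sum_{k=2}^q g_k^{-2}.$$

*Proof.* The element $X_k=\sum_{a<k}(a\,k)$ acts on each basis vector by the content of the box labelled $k$ [OV]. Let $Q_k$ be the projection onto the tableaux which first differ from ours at step $k$. Then
$$\operatorname{Var}\Phi(\lambda_A)=\sum_k\|Q_k\Phi_Ae\|^2\le\sum_kg_k^{-2}\,\|(X_k-c_k)\Phi_Ae\|^2=\sum_kg_k^{-2}\,\|[X_k,\Phi_A]e\|^2 .$$
Transpositions which preserve $A$ commute with $\Phi_A$. In the commutator we may therefore replace $X_k$ by the sum $X$ of those $(a\,k)$, $a<k$, for which exactly one of $a,k$ belongs to $A$. This sum is conjugate to some $X_l$, so $\|X\|\le N$.

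Moreover $X$ commutes with $\Phi_{A\triangle\{k\}}$, which differs from $\Phi_A$ by an operator of norm at most one. The commutator thus has norm at most $2N$. ∎

Suppose that $N=O(\sqrt q)$ and $\sum_kg_k^{-2}=o(q)$. Taking for $\phi$ the indicator that the content is at most a given number, we see that the primitives of $q^{-1/2}\omega_{\lambda_A}(q^{1/2}u)-|u|$ concentrate. The profiles are Lipschitz and have bounded support, so they concentrate in the uniform norm, uniformly in $A$.

The hypothesis holds, for instance, if one takes any tableaux with $O(\sqrt p)$ rows and columns, $p$ being their size, and replaces each box by an $m\times m$ square filled row by row, with $m\to\infty$.

**Remark.** For a general tableau with $N=O(\sqrt q)$, Proposition 4.1 gives only $O(q^2)$, which just fails to imply concentration. We do not know whether concentration holds for every such tableau.
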